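# A short direct proof of well-posedness for the nonlinear stochastic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mora and Rebolledo proved weak existence and uniqueness in law of regular solutions to the nonlinear stochastic Schrödinger equation with unbounded coefficients and infinitely many noises. We prove their theorem by showing that the Galerkin approximations of the nonlinear equation form a Cauchy sequence and converge to every solution. Both facts come from one estimate. The proof does not use the linear stochastic Schrödinger equation, a change of measure, the Yamada–Watanabe construction or a compact embedding. It also gives strong existence and pathwise uniqueness with no added hypothesis.

## 1. The theorem

Let $\mathfrak h$ be a separable complex Hilbert space with norm $|\cdot|$, and write $(x,y)=\operatorname{Re}\langle x,y\rangle$. Let $C$ be a positive self-adjoint operator, and let $V=\operatorname{Dom}(C)$ with the graph norm $|\cdot|_V$. Let $G,L_1,L_2,\ldots:V\to\mathfrak h$ be linear. We assume the following.

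**(A1)** $G:V\to\mathfrak h$ is bounded, and $2(x,Gx)+\sum_k|L_kx|^2=0$ for $x\in V$.

**(A2)** There are orthogonal projections $P_n$, increasing strongly to $I$, with ranges $\mathfrak h_n\subset V$, such that $|CP_nx|\le|Cx|$ for $x\in V$.

**(A3)** There are $\alpha,\beta\ge0$ such that, for all $n$ and all $x\in\mathfrak h_n$,
$$2(Cx,CP_nGx)+\sum_k|CP_nL_kx|^2\le\alpha\big(|Cx|^2+|x|^2+\beta\big).$$

These follow from the standing identity (2) and Hypothesis 1 of Mora and Rebolledo [MR08], where $P_n$ projects onto the first vectors of an orthonormal basis. Only the boundedness of $G$ is not listed there. They assume $V\subset\operatorname{Dom}(G)\cap\operatorname{Dom}(G^*)$, so $G$ is closable and the closed graph theorem applies.

For $x\in V$ put $a_k(x)=(x,L_kx)$ and
$$F(x)=Gx+\sum_k\Big(a_k(x)L_kx-\tfrac12a_k(x)^2x\Big),\qquad S_k(x)=L_kx-a_k(x)x.$$
For $x\notin V$ put $F(x)=S_k(x)=0$ and $|Cx|=\infty$. Let $W=(W^k)_{k\ge1}$ be independent real Brownian motions on a complete filtered probability space. The equation is
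$$X_t=X_0+\int_0^tF(X_s)\,ds+\sum_k\int_0^tS_k(X_s)\,dW^k_s.\tag{1}$$
As in [MR08], a *$C$-solution* is a continuous adapted $\mathfrak h$-valued process satisfying (1), with $|X_t|=1$ and $\sup_{s\le t}\mathbb E|CX_s|^2<\infty$ for all $t$.

**Theorem.** *Assume (A1)–(A3). Let $\theta$ be a probability measure on the unit sphere of $\mathfrak h$ with $\int|Cx|^2\,\theta(dx)<\infty$. Let $\xi$ be $\mathcal F_0$-measurable with law $\theta$.*

1. *Equation (1) has a $C$-solution on $[0,\infty)$ with $X_0=\xi$, and*
$$\mathbb E|CX_t|^2\le e^{\alpha t}\big(\mathbb E|C\xi|^2+\alpha t(1+\beta)\big).\tag{2}$$
2. *On $[0,\infty)$ or on any $[0,T]$, the $C$-solution with $X_0=\xi$ is unique up to indistinguishability. It is adapted to the completed filtration of $(\xi,W)$, and the law of $(X,W)$ depends only on $\theta$.*

A product space carries such a pair $(\xi,W)$. So the theorem contains all of [MR08, Theorem 1], namely weak existence, joint uniqueness in law and the bound (2).

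## 2. Earlier proofs, and what is new

**Earlier proofs.** The proof in [MR08] starts from the linear equation $d\varphi=G\varphi\,dt+\sum_kL_k\varphi\,dW^k$. Its well-posedness, regularity and conservation of mean square norm are imported from [MR07]. Existence for (1) then follows by normalization, Girsanov's theorem and the extension of a consistent family of measures. Uniqueness uses a stopped inverse change of measure and two Yamada–Watanabe constructions.

The closest later results are these.

- Fagnola and Mora [FM13] simplified and extended the linear theory by resolvent approximations. For (1) they use the argument of [MR08].
- Kolokoltsov [K25] treats finitely many $L_k$ and an operator $C$ with discrete spectrum. He sketches a shorter deduction of the Mora–Rebolledo theorem from the linear theory, and also obtains a strong well-posedness result. He simplifies the linear theory itself by a Galerkin Cauchy argument, under additional conditions that include a band structure of the operators.
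- De Bouard, Guo and Hérouard [BGH25] avoid the change of measure by a fixed point argument, for a bounded coupling operator.
- Hérouard [H26] proves pathwise uniqueness from a local monotonicity inequality. He splits each $L_k$ into symmetric and antisymmetric parts, and assumes $\sum_k|L_k^*x|^2\le K|x|_V^2$ on his solution space $V$. Existence again goes through the linear equation and normalization, followed by the Yamada–Watanabe theorem. He allows $G:V\to V^*$, which we do not consider.

The adjoint bound in [H26] does not follow from the hypotheses of [MR08]. For example, take an orthonormal basis $(e_n)_{n\ge0}$, $C=I$, $G=-\frac12I$ and $L_{k+1}x=\langle e_k,x\rangle e_{\lfloor\sqrt k\rfloor}$. Those hypotheses hold, but $\sum_k|L_k^*e_n|^2=2n+1$.

**What is new.** To my knowledge, the proof below is the first that treats the full Mora–Rebolledo setting without the linear equation. It has two new ingredients.

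1. An exact identity gives local monotonicity from (A1) alone, with no adjoints (Step 1).
2. The weighted error between two Galerkin approximations is bounded by a scalar product that is linear in a vector depending only on the finer one (Step 3). Weak compactness of a Hilbert ball then gives the Cauchy property, with no uniform estimate on the discarded modes.

One estimate thus replaces both the linear theory and the passage from it to (1). It also upgrades the conclusion of [MR08] to strong existence and pathwise uniqueness. Their assumption $\sum_k|L_k^*e_n|^2<\infty$ is not needed.

The use of local monotonicity for uniqueness in (1) appears in [H26]. Galerkin approximation and exponential weights are standard for locally monotone equations; see [LR10], whose general theorem requires a coercivity condition not available here. The scalar equation for the norm in Step 2 is also standard; compare [BGH25, Lemma 3.6].

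## 3. Proof of the theorem

### Tools and notation

Besides the Itô isometry and Itô's formula in Hilbert space, we use one textbook result [DZ14, Chapters 4 and 7].

> Let $E$ be a separable Hilbert space, and let $f:E\to E$ and $\sigma:E\to\ell^2(E)$ be Lipschitz. For square integrable $\mathcal F_0$-measurable $Y_0$, the equation $dY=f(Y)\,dt+\sigma(Y)\,dW$ has a unique continuous adapted solution. It is the limit of the Picard iterates. Hence it is adapted to the completed filtration of $(Y_0,W)$, and the law of $(Y,W)$ depends only on that of $Y_0$.

Write $Lx=(L_kx)_k$, $S=(S_k)_k$, $a=(a_k)_k$ and $Q_n=I-P_n$. Operators on $\mathfrak h$ act coordinatewise on $\ell^2(\mathfrak h)$, where we keep the notation $(\cdot,\cdot)$ and $|\cdot|$. A dot denotes the scalar product of real $\ell^2$. For $y\in\mathfrak h$ and $u\in\ell^2(\mathfrak h)$ put
$$[y,u]=\big((y,u_k)\big)_k\in\ell^2,\qquad\text{so that}\qquad |[y,u]|\le|y|\,|u|.$$

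By (A1),
$$|Lx|^2\le2|x|\,|Gx|\qquad(x\in V).\tag{3}$$
In particular, $L:V\to\ell^2(\mathfrak h)$ is bounded. If $x\in V$ and $|x|\le1$, then $|a(x)|\le|Lx|$, and so
$$|S(x)|\le2|Lx|,\qquad |F(x)-Gx|\le\tfrac32|Lx|^2\le3|Gx|.\tag{4}$$
Thus $|F(x)|$ and $|S(x)|$ are at most a constant times $|x|_V$ when $|x|\le1$.

The maps $(I+\varepsilon C)^{-1}:\mathfrak h\to V$ are continuous and tend strongly to the identity on $V$ as $\varepsilon\downarrow0$. Also $|Cx|=\sup_{\varepsilon>0}|C(I+\varepsilon C)^{-1}x|$. Hence $x\mapsto|Cx|$ is lower semicontinuous on $\mathfrak h$, and $F$ and $S$ are Borel.

### Step 1. The algebra

**Lemma.** *For $x\in V$,*
$$2(x,F(x))+|S(x)|^2=0.\tag{5}$$
*For $x,y\in V$ with $|x|,|y|\le1$,*
$$2\big(x-y,F(x)-F(y)\big)+|S(x)-S(y)|^2\le|L(x+y)|^2\,|x-y|^2.\tag{6}$$

*Proof.* Let $x,y\in V$. Put $a=[x,Lx]$, $b=[y,Ly]$, $p=[y,Lx]$, $q=[x,Ly]$ and $d=a-b$. The definitions give
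$$\begin{aligned}
(F(x),y)&=(Gx,y)+a\cdot p-\tfrac12|a|^2(x,y),\\
(x,F(y))&=(x,Gy)+b\cdot q-\tfrac12|b|^2(x,y),\\
(S(x),S(y))&=(Lx,Ly)-b\cdot p-a\cdot q+(a\cdot b)(x,y).
\end{aligned}$$
Polarizing (A1) gives $(Gx,y)+(x,Gy)+(Lx,Ly)=0$. So the sum of the three lines is
$$(F(x),y)+(x,F(y))+(S(x),S(y))=d\cdot(p-q)-\tfrac12|d|^2(x,y).$$
Taking $y=x$ gives (5). By (5), the left side of (6) is $-2$ times this sum.

Now put $r=[x-y,L(x+y)]$. Expanding gives $r=a+q-p-b$, that is, $p-q=d-r$. The left side of (6) therefore equals
$$|d|^2(x,y)-2d\cdot(d-r)=|r|^2-|d-r|^2-\big(1-(x,y)\big)|d|^2.$$
If $|x|,|y|\le1$, this is at most $|r|^2\le|L(x+y)|^2|x-y|^2$. ∎

### Step 2. The Galerkin approximations

Consider in $\mathfrak h_n$ the equation
$$dX^n=P_nF(X^n)\,dt+P_nS(X^n)\,dW,\qquad X^n_0=P_n\xi.\tag{7}$$
By the closed graph theorem, $C$ is bounded on $\mathfrak h_n$. The coefficients of (7) are therefore continuous polynomials, and are Lipschitz on the ball of radius 2. Extend them from that ball to Lipschitz maps by radial retraction, and let $X^n$ solve the resulting equation.

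Put $u=1-|X^n|^2$. Until $|X^n|$ reaches 2, Itô's formula and (5) give
$$du=|Q_nS(X^n)|^2\,dt-2u\,a(X^n)\cdot dW.$$
If $\mathcal E>0$ is the stochastic exponential of $-2\int a(X^n)\cdot dW$, then
$$u_t=\mathcal E_t\Big(u_0+\int_0^t\mathcal E_s^{-1}|Q_nS(X^n_s)|^2\,ds\Big)\ge0.\tag{8}$$
So $|X^n_t|\le1$ for all $t$, and $X^n$ solves (7) on $[0,\infty)$.

For $x\in\mathfrak h_n$ we have
$$2(Cx,CP_nF(x))+|CP_nS(x)|^2=2(Cx,CP_nGx)+|CP_nLx|^2.\tag{9}$$
Indeed, the terms containing $a=a(x)$ in the first summand are $2a\cdot[Cx,CP_nLx]-|a|^2|Cx|^2$, and those in the second are their negatives.

The left side of (9) is the drift of $|CX^n|^2$, and the martingale part has a bounded integrand. By (A2), (A3) and Gronwall's lemma,
$$\mathbb E|CX^n_t|^2\le e^{\alpha t}\big(\mathbb E|C\xi|^2+\alpha t(1+\beta)\big).\tag{10}$$

### Step 3. The comparison estimate

Let $n<m\le\infty$. When $m=\infty$, we put $P_\infty=I$ and let $X^\infty$ be any given $C$-solution with initial value $\xi$ and noise $W$. This case is used only for uniqueness.

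Take $x\in\mathfrak h_n$ and $y\in V$ with $P_my=y$ and $|x|,|y|\le1$. Put $z=x-y$. Then $P_mz=z$ and $Q_nz=-Q_ny$, so
$$\big(z,P_nF(x)-P_mF(y)\big)=\big(z,F(x)-F(y)\big)+\big(F(x),Q_ny\big).$$
Since $P_mP_n=P_n$ and $|P_nS(x)|\le|S(x)|$, we also have
$$|P_nS(x)-P_mS(y)|^2\le|P_nS(x)-S(y)|^2\le|S(x)-S(y)|^2+2\big(S(x),Q_nS(y)\big).$$
Combine these with (6). For $Z=X^n-X^m$, they show that the drift of $|Z|^2$ is at most
$$2\big(|LX^n|^2+|LX^m|^2\big)|Z|^2+2\big(F(X^n),Q_nX^m\big)+2\big(S(X^n),Q_nS(X^m)\big).\tag{11}$$

Fix $t$, and let $\mathcal H=L^2\big(\Omega\times[0,t];\,\mathfrak h\oplus\ell^2(\mathfrak h)\big)$. Define
$$\Lambda^n_s=2\int_0^s|LX^n_v|^2\,dv,\qquad A_n=e^{-\Lambda^n}\big(F(X^n)\oplus S(X^n)\big),\qquad B_m=e^{-\Lambda^m}\big(X^m\oplus S(X^m)\big).$$
By (3), (4) and (10), one constant $K$ bounds $\mathbb E\Lambda^m_t$, $\|A_n\|_{\mathcal H}$ and $\|B_m\|_{\mathcal H}$ for all indices. For $m=\infty$, use the definition of a $C$-solution in place of (10).

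Apply Itô's formula to $e^{-\Lambda^n-\Lambda^m}|Z|^2$. The derivative of the weight cancels the first term of (11). The stochastic integral is a square integrable martingale, since $|Z|\le2$ and $S(X^n),S(X^m)$ are square integrable. As $|Z_0|\le|Q_n\xi|$, we get
$$\mathbb E\big[e^{-\Lambda^n_t-\Lambda^m_t}|Z_t|^2\big]\le\mathbb E|Q_n\xi|^2+2(A_n,Q_nB_m)_{\mathcal H}.$$
To remove the weight, note that $1\le e^{R-\lambda}+\lambda/R$ for $\lambda\ge0$ and $R>0$. Taking $\lambda=\Lambda^n_t+\Lambda^m_t$ gives, for every $R>0$,
$$\boxed{\ \mathbb E|X^n_t-X^m_t|^2\le\frac{8K}{R}+e^R\Big(\mathbb E|Q_n\xi|^2+2(A_n,Q_nB_m)_{\mathcal H}\Big).\ }\tag{12}$$

Finally, since $Q_n\to0$ strongly, dominated convergence shows that for each **fixed** $B\in\mathcal H$,
$$\mathbb E|Q_n\xi|^2+2\big|(A_n,Q_nB)_{\mathcal H}\big|\le\mathbb E|Q_n\xi|^2+2K\|Q_nB\|_{\mathcal H}\longrightarrow0.\tag{13}$$

### Step 4. Uniqueness

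Let $X^\infty$ be a $C$-solution with initial value $\xi$. In (12) take $m=\infty$. Let $n\to\infty$, using (13) with $B=B_\infty$, and then let $R\to\infty$. This gives
$$X^n_t\to X^\infty_t\quad\text{in }L^2(\Omega;\mathfrak h)\text{ for every }t.$$
The processes $X^n$ depend only on $(\xi,W)$ and are adapted to its completed filtration. The law of $(X^n,W)$ depends only on $\theta$. Therefore $X^\infty_t$ is almost surely determined by $(\xi,W)$, and the finite-dimensional distributions of $(X^\infty,W)$ are determined by $\theta$. Since paths are continuous, this proves part 2.

### Step 5. Existence

*The approximations converge.* Fix $t$, and choose finite indices $m_j\to\infty$ such that $B_{m_j}$ converges weakly in $\mathcal H$ to some $B$. Put
$$\varepsilon_n=\limsup_{j\to\infty}\|X^n_t-X^{m_j}_t\|_{L^2(\Omega;\mathfrak h)}.$$
By weak convergence, $\varepsilon_n^2$ is at most the right side of (12) with $B$ in place of $B_m$. By (13), and since $R$ is arbitrary, $\varepsilon_n\to0$. The triangle inequality gives
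$$\|X^n_t-X^{n'}_t\|_{L^2(\Omega;\mathfrak h)}\le\varepsilon_n+\varepsilon_{n'}.$$
So the whole sequence $(X^n_t)_n$ is Cauchy, for every $t$.

Write $L^p_T$ for $L^p$ over $\Omega\times[0,T]$. By bounded convergence, there is a progressively measurable process $Y$, with $|Y|\le1$, such that $X^n\to Y$ in $L^2_T(\mathfrak h)$ for every $T$.

*The coefficients converge.* By (10), $(X^n)$ is bounded in $L^2_T(V)$. Hence $Y\in L^2_T(V)$ and $X^n\to Y$ weakly in that space, so $GX^n\to GY$ weakly in $L^2_T$. By (3),
$$\|L(X^n-Y)\|^2_{L^2_T}\le2\,\|X^n-Y\|_{L^2_T}\,\|G(X^n-Y)\|_{L^2_T}\longrightarrow0.$$
Now $S(x)$ and $F(x)-Gx$ are continuous functions of the pair $(x,Lx)$, and they obey (4). The functions $|LX^n|^2$ converge in $L^1_T$, so they are uniformly integrable. By Vitali's theorem,
$$S(X^n)\to S(Y)\ \text{ in }L^2_T,\qquad F(X^n)-GX^n\to F(Y)-GY\ \text{ in }L^1_T.$$

*The limit is a solution.* Define the continuous adapted process
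$$X_t=\xi+\int_0^tF(Y_s)\,ds+\int_0^tS(Y_s)\,dW_s.$$
For $l\le n$, equation (7) gives
$$P_lX^n_t=P_l\Big(\xi+\int_0^tF(X^n_s)\,ds+\int_0^tS(X^n_s)\,dW_s\Big).$$
By the convergences above and the Itô isometry, the right side tends to $P_lX_t$ when tested against any bounded $\mathfrak h$-valued random variable. As $l$ is arbitrary, the $L^2$ limit of $X^n_t$ is $X_t$. Consequently $X=Y$ almost everywhere on $\Omega\times[0,\infty)$, and $X$ satisfies (1).

The bound (2) follows from (10), lower semicontinuity and Fatou's lemma, along a subsequence for which $X^n_t\to X_t$ almost surely. The calculation leading to (8) applies to $X$, with $Q_n$ replaced by $0$ and with $u_0=0$. It gives $|X_t|=1$ for all $t$, almost surely. This proves part 1 and completes the proof. ∎

## 4. Two supplements

Neither supplement is needed for the theorem.

### 4.1. The hypotheses of Fagnola and Mora

We never used that $P_n$ has finite rank. So the theorem also covers the criterion of [FM13] for time-independent coefficients. That criterion consists of (A1) and the inequality
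$$2(C^2x,Gx)+|CLx|^2\le\alpha|x|_V^2$$
on a core of $C^2$. By lower semicontinuity, the inequality extends to $\operatorname{Dom}(C^2)$. The spectral projections $P_n=\mathbf 1_{[0,n]}(C)$ then satisfy (A2) and (A3) with $\beta=0$.

### 4.2. The Markov property and invariant measures

The same approximation gives Theorems 3–5 of [MR08]. Let $U=\{x\in V:|x|=1\}$. For $x\in U$, let $X^x$ be the solution starting at $x$, and put $T_tg(x)=\mathbb Eg(X^x_t)$.

**Corollary.** *Assume (A1)–(A3).*

*(a) For bounded Borel $g$, the function $T_tg$ is Borel on $U$, and every $C$-solution satisfies $\mathbb E[g(X_{s+t})\mid\mathcal F_s]=T_tg(X_s)$.*

*(b) Suppose that the closed unit ball of $V$ is compact in $\mathfrak h$ and that, for some $x_0\in U$,*
$$M:=\sup_{t\ge1}\frac1t\int_0^t\mathbb E|CX^{x_0}_s|^2\,ds<\infty.$$
*Then there is an invariant probability measure $\Gamma$ on $U$ with $\int|Cx|^2\,d\Gamma\le M$.*

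*(c) Such an $x_0$ exists if there are $\gamma\ge0$ and a self-adjoint operator $J$, whose domain contains every $\mathfrak h_n$, such that for all large $n$ and all $x\in\mathfrak h_n$,*
$$2(Jx,JP_nGx)+|JP_nLx|^2\le-|Cx|^2+\gamma(1+|x|^2).$$

The pair $(J,C)$ is called $(C,D)$ in [MR08, Hypothesis 3].

*Proof.* (a) By a monotone class argument, we may take $g$ bounded and continuous. Let $g_n(x)=\mathbb Eg(X^n_t)$ for $\xi=x$. These functions are continuous and converge to $T_tg$ on $U$.

The process $X_{s+\cdot}$ is a $C$-solution driven by $W_{s+\cdot}-W_s$. Its Galerkin approximations $Y^n$ satisfy $\mathbb E[g(Y^n_t)\mid\mathcal F_s]=g_n(X_s)$, by the Markov property of Lipschitz equations [DZ14, Chapter 9]. Let $n\to\infty$ and use Step 4.

(b) As in [MR08], we use the Krylov–Bogoliubov averages $\Gamma_N=\frac1N\int_0^N\operatorname{Law}(X^{x_0}_s)\,ds$. The sets $U_\rho=\{x\in U:|Cx|\le\rho\}$ are compact, and $\Gamma_N(U_\rho^c)\le M/\rho^2$. So a subsequence converges weakly to a probability measure $\Gamma$ on the unit sphere. Lower semicontinuity gives $\int|Cx|^2d\Gamma\le M$. Hence $\Gamma(U)=1$ and $\Gamma(U_\rho^c)\le M/\rho^2$.

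The argument of Step 3 applies to two solutions of (1), with no projection errors. Together with (2), it gives
$$\mathbb E|X^x_t-X^y_t|^2\le K_{\rho,t}/R+e^R|x-y|^2\qquad(x,y\in U_\rho,\ R>0).$$
Thus $T_tg$ is continuous on each $U_\rho$ when $g$ is bounded and continuous. By Tietze's theorem, it agrees on $U_\rho$ with a continuous function on $\mathfrak h$ bounded by $\sup|g|$. Since $\rho$ is arbitrary, $\int T_tg\,d\Gamma_N\to\int T_tg\,d\Gamma$ along the subsequence. By (a),
$$\Big|\int(T_tg-g)\,d\Gamma_N\Big|\le\frac{2t\sup|g|}{N}.$$
So $\Gamma$ is invariant.

(c) Take a unit vector $x_0\in\bigcup_n\mathfrak h_n$ as initial value. Identity (9) holds with $J$ in place of $C$. Itô's formula for $|JX^n|^2$ therefore gives, for large $n$,
$$\int_0^t\mathbb E|CX^n_s|^2\,ds\le|Jx_0|^2+2\gamma t.$$
Lower semicontinuity and Fatou's lemma give the same bound for $X^{x_0}$. ∎
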